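\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator*{\Res}{Res}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
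\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{\Large\bf The folding problem for Coulomb branches \\
of quiver gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Folding a quiver by a group of symmetries is expected to replace its
Coulomb branch by the fixed locus of the group. We determine exactly
when this is so. For every admissible action on a quiver without loops,
we prove that the fixed locus is irreducible, and that its normalization
is the Coulomb branch of the folded quiver in the sense of Nakajima and
Weekes. The two varieties coincide for all dimension vectors if and only
if every path between two distinct vertices of one orbit meets a smaller
orbit. This holds for all trees and for the folding of identical legs,
which proves the proposal of Bourget, Hanany, and Miketa.
\end{abstract}

\section{Introduction.}

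Let $Q$ be a finite graph without loops, with vertex set $I$, and let
$\bv,\bw\in\BZ_{\ge0}^{I}$. Braverman, Finkelberg, and Nakajima
(\cite{BFN1}) attached to these data a normal affine Poisson variety
$\CM$ over $\BC$, the Coulomb branch of the quiver gauge theory with
gauge group $\prod_{i}GL(v_{i})$ and framing $\bw$. When $Q$ is a Dynkin
diagram of type $ADE$, it is a generalized slice in the affine
Grassmannian (\cite{BFN2}).

A non-symmetric Cartan matrix does not define a gauge theory.
Nevertheless, Cremonesi, Ferlito, Hanany, and Mekareeya (\cite{CFHM})
wrote down a ``twisted monopole formula'' for what ought to be the
Hilbert series of its Coulomb branch, and Nakajima and Weekes
(\cite{NW}) later constructed such a variety for every symmetrizable
Cartan matrix.

There is a second natural candidate. A symmetrizable Cartan matrix can
always be obtained by folding a graph $Q$ by a finite group $\Gamma$ of
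automorphisms, and $\Gamma$ then acts on $\CM$. Using abelianization and
computations of examples, Bourget, Hanany, and Miketa (\cite{BHM})
proposed that, when $\Gamma$ permutes identical legs of $Q$, the Coulomb
branch $\ol{\CM}$ of the folded quiver is the fixed locus $\CM^{\Gamma}$.
In finite type, both sides can be approached through the affine
Grassmannian; see \cite[\S4]{BFN2} and \cite{NW}. For a general graph no
such model is available. As far as we know, the proposal has not been
proved there, and it has not even been known whether $\CM^{\Gamma}$ is
irreducible.

Our aim is to settle this folding problem for all graphs without loops
and all admissible actions, that is, actions for which no edge joins two
vertices of the same orbit. Throughout, $\bv$ and $\bw$ are
$\Gamma$-invariant, and $\CM^{\Gamma}$ carries its reduced structure.
We impose no dominance or ``goodness'' condition on $\bv$ and $\bw$.

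Restriction of functions gives a morphism
$\Phi:\ol{\CM}\to\CM^{\Gamma}$. Our first result
(Theorem~\ref{thm:main}) says that $\CM^{\Gamma}$ is always irreducible,
and that $\Phi$ is its normalization. Our second result
(Theorem~\ref{thm:crit}) says that $\Phi$ is an isomorphism for all
$\bv$ and $\bw$ if and only if the following condition holds:
\begin{quote}
every path in $Q$ that joins two distinct vertices of an orbit $O$ meets
an orbit with fewer elements than $O$.
\end{quote}
The condition is satisfied by every admissible action on a tree, and by
the folding of identical legs of an arbitrary graph. Hence the proposal
of \cite{BHM} is true, and in these cases the twisted monopole formula
computes the Hilbert series of the fixed locus
(Corollary~\ref{cor:hilb}). The condition fails for the half-turn of a
hexagon, so the statement does not extend to all foldings of affine
Dynkin diagrams. We also show that the fixed-point scheme can be
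non-reduced, even for two identical legs (Proposition~\ref{prop:nonred}).

The main difficulty is irreducibility. By factorization, a hypothetical
extra component may be assumed to lie over the most degenerate part of
the base of the integrable system. Poisson brackets then show that this
component is very small, and that $(\bv,\bw)$ is dominant. Dominance
makes the grading nonnegative, which forces the component into the image
of $\Phi$. From earlier work we use abelianization (\cite{BDG},
\cite{BFN1}), in a form close to Teleman's (\cite{T}), the degeneration
of \cite[\S6]{BFN1}, and generation by minuscule monopole operators
(\cite{BFN1}, \cite{W}).

The plan of the paper is the following. Subsections~\ref{subsec:CB} and
\ref{subsec:lead} collect what we need about Coulomb branches, and
subsection~\ref{subsec:fold} sets up folding. Theorem~\ref{thm:main} is
stated in subsection~\ref{subsec:main}, and is proved in
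subsections~\ref{subsec:dense} and \ref{subsec:pfmain}.
Section~\ref{sec:normal} contains the criterion for $\Phi$ to be an
isomorphism, and the non-reduced example.

\section{Coulomb branches and graph automorphisms.}

\subsection{Coulomb branches.}
\label{subsec:CB}

Let $I$ be a finite set, and let $(a_{ij})_{i,j\in I}$ be a matrix of
nonnegative integers with zero diagonal such that $(2\delta_{ij}-a_{ij})$
is a symmetrizable Cartan matrix. We call $i$ and $j$ adjacent if
$a_{ij}>0$, and we choose one direction $j\to i$ for each adjacent pair.
Fix $\bv=(v_{i})$ and $\bw=(w_{i})$ in $\BZ_{\ge0}^{I}$. We write
$|\bv|=\sum_{i}v_{i}$ and $[t]_{+}=\max(t,0)$.

Take variables $x_{i,r}$ and $u_{i,r}$ for $i\in I$, $1\le r\le v_{i}$.
Put $S=\BC[x_{i,r}]$ and $\Lambda=\bigoplus_{i}\BZ^{v_{i}}$, and write
$u^{\lambda}=\prod u_{i,r}^{\lambda_{i,r}}$ for $\lambda\in\Lambda$.
The group $W=\prod_{i}\mathfrak{S}_{v_{i}}$ permutes the second indices.
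Set $\Delta=\prod_{i}\prod_{r<s}(x_{i,r}-x_{i,s})$, and
\begin{equation}\label{eq:e}
e_{\lambda}=\prod_{j\to i}\prod_{r,s}
(x_{i,r}-x_{j,s})^{[a_{ji}\lambda_{j,s}-a_{ij}\lambda_{i,r}]_{+}}
\prod_{i,r}x_{i,r}^{\,w_{i}[-\lambda_{i,r}]_{+}}.
\end{equation}
The linear forms $x_{i,r}-x_{j,s}$ with $j\to i$, and $x_{i,r}$ with
$w_{i}>0$, will be called \emph{weights}. Their product is denoted by
$\Pi\in S^{W}$. Observe that $e_{\lambda+\nu}$ divides
$e_{\lambda}e_{\nu}$, that $e_{\lambda}$ and $e_{-\lambda}$ are coprime,
and that $\lambda\mapsto e_{\lambda}/e_{-\lambda}$ is a group
homomorphism.

Let $Z$ be the variety of tuples $(P_{i},R_{i})_{i\in I}$, where
$P_{i}\in\BC[z]$ is monic of degree $v_{i}$ and $R_{i}$ is a unit of
$\BC[z]/(P_{i})$. It is smooth, affine, and irreducible. By writing
$P_{i}=\prod_{r}(z-x_{i,r})$ and $u_{i,r}=R_{i}(x_{i,r})$, we regard each
$F\in\BC[Z]$ as a $W$-invariant finite sum
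$F=\sum_{\lambda}F_{\lambda}u^{\lambda}$ with
$F_{\lambda}\in S[\Delta^{-1}]$. The Coulomb branch is
$\CM=\CM(\bv,\bw)=\Spec\CA$, where
\begin{equation}\label{eq:A}
\CA=\BC[Z]\cap\CA^{\ab},\qquad
\CA^{\ab}=\bigoplus_{\lambda\in\Lambda}
S[\Delta^{-1}]\,e_{\lambda}u^{\lambda}.
\end{equation}
The polynomials $P_{i}$ give a map from $\CM$ to
$\BA^{\bv}=\Spec S^{W}$.

\begin{rem}
We recall why \eqref{eq:A} agrees with the original definition. Suppose
that $(a_{ij})$ is symmetric. By \cite[\S\S4--5]{BFN1}, the convolution
algebra is flat over $S^{W}$, and it embeds in the algebra of the theory
without matter, which is $\BC[Z]$ (\cite{BFM}). By the localization
theorem, its image agrees with $\BC[Z]$ where $\Pi\ne0$, and with
$(\CA^{\ab})^{W}$ where $\Delta\ne0$. These two open sets cover
$\BA^{\bv}$ up to codimension two, so flatness gives \eqref{eq:A};
compare \cite{T}.

In the symmetrizable case, Nakajima and Weekes place the bundles at
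different vertices on different covers of the formal disc. The
construction is otherwise unchanged, and the same argument applies. They
give two versions, which agree if, for each adjacent pair, one of
$a_{ij}$, $a_{ji}$ divides the other. Up to the convention for
transposing the Cartan matrix, \eqref{eq:A} is their second version,
given in an appendix to \cite{NW}. The exponents in \eqref{eq:e} are
those of \cite{CFHM}.
\end{rem}

If $(a_{ij})$ is symmetric, then $\CA$ is closed under the Poisson
bracket with $\{u_{i,r},x_{i,r}\}=u_{i,r}$ in which all other pairs of
variables commute (\cite{BFN1}).

\begin{lem}\label{lem:basic}
The ring $\CA$ is an integrally closed domain, and
$\CA[\Pi^{-1}]=\BC[Z][\Pi^{-1}]$.
\end{lem}

\begin{proof}
The ring $\CA^{\ab}$ is the intersection of two Laurent polynomial rings
over $S[\Delta^{-1}]$, one spanned by the $u^{\lambda}$ and the other by
the $(e_{\lambda}/e_{-\lambda})u^{\lambda}$. So $\CA$ is an intersection
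of three integrally closed domains. The second assertion holds because
each $e_{\lambda}$ divides a power of $\Pi$.
\end{proof}

Next we recall the factorization property. Let $\bv=\bv'+\bv''$, and let
$\Omega\subset\BA^{\bv'}\times\BA^{\bv''}$ be the open set on which
$\prod_{i}P_{i}''$ is prime to $z\prod_{i}P_{i}'$. The map
$\Omega\to\BA^{\bv}$ given by $P_{i}=P_{i}'P_{i}''$ is \'etale.

\begin{lem}\label{lem:fact}
The Chinese remainder theorem induces an isomorphism
\begin{equation*}
\CM(\bv,\bw)\times_{\BA^{\bv}}\Omega\;\cong\;
\bigl(\CM(\bv',\bw)\times\CM(\bv'',0)\bigr)\big|_{\Omega}.
\end{equation*}
\end{lem}

\begin{proof}
The Chinese remainder theorem gives the corresponding isomorphism for
$Z$. For $\lambda=(\lambda',\lambda'')$, the polynomial $e_{\lambda}$
differs from the product of the polynomials $e_{\lambda'}$ and
$e_{\lambda''}$ of the two factors by weights that do not vanish over
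$\Omega$. Hence the conditions imposed by $\CA^{\ab}$ on the two sides
agree over $\Omega$. Finally, the intersection in \eqref{eq:A} commutes
with flat base change and with tensor products over $\BC$.
\end{proof}

\subsection{Leading terms and monopole operators.}
\label{subsec:lead}

Let $\Lambda^{+}$ be the set of dominant $\lambda\in\Lambda$, that is,
those with $\lambda_{i,1}\ge\lambda_{i,2}\ge\cdots$ for all $i$. Put
$h(\lambda)=\sum_{i}\sum_{r<s}|\lambda_{i,r}-\lambda_{i,s}|$ for
$\lambda\in\Lambda$. For $\lambda\in\Lambda^{+}$, put
\begin{equation*}
\Delta_{\lambda}=\prod_{i}\prod_{r<s}
(x_{i,r}-x_{i,s})^{\lambda_{i,r}-\lambda_{i,s}},\qquad
y^{\lambda}=e_{\lambda}u^{\lambda}/\Delta_{\lambda},
\end{equation*}
and let $W_{\lambda}$ be the stabilizer of $\lambda$. The ring
$S^{W_{\lambda}}$ is generated by the power sums
\begin{equation}\label{eq:power}
x_{i,1}^{k}+\cdots+x_{i,p}^{k},\qquad
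\text{where $k\ge1$, and $p=v_{i}$ or $\lambda_{i,p}>\lambda_{i,p+1}$}.
\end{equation}

Let $\CA_{\le m}$ consist of the $F\in\CA$ such that $F_{\lambda}=0$
whenever $h(\lambda)>m$. For such an $F$, set
\begin{equation*}
\ini_{m}F=\sum_{\lambda\in\Lambda^{+},\ h(\lambda)=m}
F_{\lambda}u^{\lambda}.
\end{equation*}
By $W$-invariance, the kernel of $\ini_{m}$ is $\CA_{\le m-1}$. We have
$h(\lambda+\nu)\le h(\lambda)+h(\nu)$. If equality holds and
$\lambda+\nu$ is dominant, then $\lambda$ and $\nu$ are dominant.
Therefore the maps $\ini_{m}$ identify $\gr\CA$ with a subring of
$S[\Delta^{-1}][u^{\pm1}]$. In the symmetric case they also respect
Poisson brackets.

The Schubert filtration of \cite[\S6]{BFN1}, for the theory without
matter, gives the following fact. If $F\in\BC[Z]$, and if
$\lambda\in\Lambda^{+}$ maximizes $h$ among the exponents of $F$, then
$\Delta_{\lambda}F_{\lambda}\in S^{W_{\lambda}}$. (Here $h(\lambda)$ is
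the dimension of the orbit of $\lambda$ in the affine Grassmannian, and
$\pm\Delta_{\lambda}$ is the Euler class of its tangent space.) As
$e_{\lambda}$ is $W_{\lambda}$-invariant and prime to $\Delta$, we get
\begin{equation}\label{eq:gr}
\gr\CA\subset\bigoplus_{\lambda\in\Lambda^{+}}
S^{W_{\lambda}}y^{\lambda}.
\end{equation}

We also need a grading, which is distinct from this filtration. Write
$|f|$ for the usual degree of a polynomial $f$. Give each $x_{i,r}$
degree $2$, and give $u^{\lambda}$ degree $|e_{-\lambda}|-|e_{\lambda}|$.
The latter is linear in $\lambda$ and $W$-invariant, so $\CA$ becomes a
graded ring $\bigoplus_{n\in\BZ}\CA^{n}$. The degree of $y^{\lambda}$ is
\begin{equation}\label{eq:d}
d(\lambda)=|e_{\lambda}|+|e_{-\lambda}|-2h(\lambda).
\end{equation}

For $0\le\bp\le\bv$, let $\omega_{\bp}^{+}$ and $\omega_{\bp}^{-}$ be the
elements of $\Lambda^{+}$ whose $i$-th components are
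$(1^{p_{i}},0^{v_{i}-p_{i}})$ and $(0^{v_{i}-p_{i}},(-1)^{p_{i}})$,
respectively. For $\lambda=\omega_{\bp}^{\pm}$ and
$f\in S^{W_{\lambda}}$, the minuscule monopole operator
\begin{equation*}
M_{\bp}^{\pm}(f)=\sum_{\pi\in W/W_{\lambda}}\pi(fy^{\lambda})
\end{equation*}
lies in $\CA$ (\cite[\S6]{BFN1}), and has leading term $fy^{\lambda}$.
The next lemma is known (\cite{BFN1}, \cite{W}). We include the proof,
whose decomposition will be used again.

\begin{lem}\label{lem:gen}
Suppose that $(a_{ij})$ is symmetric. Then equality holds in
\eqref{eq:gr}, the ring $\gr\CA$ is finitely generated, and $\CA$ is
generated by the $M_{\bp}^{\pm}(f)$.
\end{lem}

\begin{proof}
Let $0\ne\lambda\in\Lambda^{+}$. For $k\ge1$, let $\lambda^{(k)}$ be the
indicator function of $\{\lambda_{i,r}\ge k\}$, and let $\lambda^{(-k)}$
be minus the indicator function of $\{\lambda_{i,r}\le-k\}$. We call the
nonzero ones among these the \emph{layers} of $\lambda$. They have the
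form $\omega_{\bp}^{\pm}$, and their sum is $\lambda$. In each layer,
every coordinate and every difference of two coordinates has weakly the
same sign as in $\lambda$. Since $a_{ij}=a_{ji}$, it follows that
\begin{equation}\label{eq:layer}
y^{\lambda}=\prod_{k}y^{\lambda^{(k)}},\qquad
d(\lambda)=\sum_{k}d(\lambda^{(k)}).
\end{equation}
Each power sum in \eqref{eq:power} is invariant under the stabilizer of
some layer. Hence $S^{W_{\lambda}}y^{\lambda}$ is spanned by products of
leading terms of minuscule monopole operators. All three assertions
follow, because each $S^{W_{\lambda}}$ is finite over $S^{W}$.
\end{proof}

\subsection{Folding of a graph.}
\label{subsec:fold}

From now on, $(a_{ij})$ is symmetric, and $Q$ is the graph with $a_{ij}$
edges between $i$ and $j$. Let $\Gamma$ be a finite group acting on $I$
and preserving $(a_{ij})$, $\bv$, and $\bw$. We assume that the action is
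\emph{admissible}: $a_{ij}=0$ whenever $i$ and $j$ lie in one orbit.

Let $\ol{I}$ be the set of orbits. For $O,O'\in\ol{I}$ and $i\in O$, put
\begin{equation*}
\ol{a}_{OO'}=\sum_{j\in O'}a_{ij},\qquad
\ol{v}_{O}=v_{i},\qquad \ol{w}_{O}=w_{i}.
\end{equation*}
The number of edges between $O$ and $O'$ is
$n_{OO'}=|O|\,\ol{a}_{OO'}=|O'|\,\ol{a}_{O'O}$, so the folded matrix is
symmetrizable. We choose directions for the adjacent pairs in $\ol{I}$,
and give $Q$ the induced directions. Objects attached to the folded data
are marked with a bar, as in $\ol{\CA}$ and $\ol{\CM}$. For
$\lambda\in\Lambda$, we define $\ol{\lambda}\in\ol{\Lambda}$ by
$\ol{\lambda}_{O,r}=\sum_{i\in O}\lambda_{i,r}$, and call $\lambda$ a
\emph{lift} of $\ol{\lambda}$.

The group $\Gamma$ acts on $\CA$ by permuting the first indices of the
variables. It preserves the filtration, the grading, and the Poisson
bracket. Let $J\subset\CA$ be the ideal generated by all $\gamma F-F$
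with $\gamma\in\Gamma$ and $F\in\CA$. The fixed locus $\CM^{\Gamma}$ is
the zero set of $J$, with its reduced structure.

Clearly $Z^{\Gamma}=\ol{Z}$. The restriction map
$\rho:\BC[Z]\to\BC[\ol{Z}]$ is the substitution
$x_{i,r}\mapsto x_{O,r}$, $u_{i,r}\mapsto u_{O,r}$ for $i\in O$, which
makes sense on all of $S[\Delta^{-1}][u^{\pm1}]$. By admissibility, it
sends weights to weights, and $\rho(\Pi)$ has the same zeros as
$\ol{\Pi}$. For adjacent orbits $O$ and $O'$, we have
\begin{equation}\label{eq:sum}
\begin{split}
\sum_{i\in O,\,j\in O'}a_{ij}(\lambda_{j,s}-\lambda_{i,r})
&=\ol{a}_{O'O}\ol{\lambda}_{O',s}-\ol{a}_{OO'}\ol{\lambda}_{O,r}\\
&=n_{OO'}\left(\frac{\ol{\lambda}_{O',s}}{|O'|}
 -\frac{\ol{\lambda}_{O,r}}{|O|}\right).
\end{split}
\end{equation}

\begin{dfn}
We say that $\lambda\in\Lambda$ is \emph{tight} if each of the following
families of integers is entirely $\ge0$ or entirely $\le0$:

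\noindent
(i) the differences $\lambda_{j,s}-\lambda_{i,r}$ for adjacent $i\in O$
and $j\in O'$, where $O,O',r,s$ are fixed;

\noindent
(ii) the $\lambda_{i,r}$ for $i\in O$, where $O,r$ are fixed and
$\ol{w}_{O}>0$.
\end{dfn}

Every $\Gamma$-invariant $\lambda$ is tight.

\begin{lem}\label{lem:rho}
{\rm(1)} The polynomial $\rho(e_{\lambda})$ is $\ol{e}_{\ol{\lambda}}$
times a product of weights. This product is empty if and only if
$\lambda$ is tight.

\noindent
{\rm(2)} We have $\rho(\CA_{\le m})\subset\ol{\CA}_{\le m}$ and
$\ini_{m}\circ\rho=\rho\circ\ini_{m}$, and $\rho$ preserves the grading.

\noindent
{\rm(3)} If $\lambda$ is dominant and tight, then
$\rho(y^{\lambda})=\ol{y}^{\,\ol{\lambda}}$.
\end{lem}

\begin{proof}
We have $\sum_{k}[t_{k}]_{+}\ge[\sum_{k}t_{k}]_{+}$, with equality
exactly when the $t_{k}$ are all $\ge0$ or all $\le0$. Together with
\eqref{eq:sum}, this gives (1), and hence $\rho(\CA)\subset\ol{\CA}$.
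Equation \eqref{eq:sum} also gives
$\rho(e_{\lambda}/e_{-\lambda})
=\ol{e}_{\ol{\lambda}}/\ol{e}_{-\ol{\lambda}}$, so $\rho$ preserves
degrees. By the triangle inequality,
$\ol{h}(\ol{\lambda})\le h(\lambda)$. Moreover, $\lambda$ is dominant if
and only if equality holds here and $\ol{\lambda}$ is dominant. The rest
of (2) follows. For (3), note that
$\rho(\Delta_{\lambda})=\ol{\Delta}_{\ol{\lambda}}$.
\end{proof}

\subsection{The fixed locus and the folded Coulomb branch.}
\label{subsec:main}

Since $\rho$ kills $J$ and $\ol{\CA}$ is a domain, $\rho$ defines a
morphism $\Phi:\ol{\CM}\to\CM^{\Gamma}$. By Lemma~\ref{lem:basic}, it
restricts to an isomorphism
\begin{equation}\label{eq:open}
\ol{\CM}\cap\{\ol{\Pi}\ne0\}=\ol{Z}\cap\{\ol{\Pi}\ne0\}
\;\xrightarrow{\ \sim\ }\;\CM^{\Gamma}\cap\{\Pi\ne0\}.
\end{equation}
Let $X=X(\bv,\bw)$ be the closure in $\CM$ of the right-hand side. It is
irreducible, and its ideal is the kernel of $\rho:\CA\to\ol{\CA}$.

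\begin{prop}\label{prop:dense}
We have $X=\CM^{\Gamma}$.
\end{prop}

We postpone the proof to \S\ref{subsec:dense}. In \S\ref{subsec:pfmain}
we deduce our first main result.

\begin{thm}\label{thm:main}
For every admissible action and all invariant $\bv$ and $\bw$, the fixed
locus $\CM^{\Gamma}$ is irreducible, and
$\Phi:\ol{\CM}\to\CM^{\Gamma}$ is its normalization.
\end{thm}

\begin{rem}
The restriction of $\rho$ to $\CA^{\Gamma}$ is a Poisson homomorphism for
the bracket with $\{u_{O,r},x_{O,r}\}=|O|^{-1}u_{O,r}$. Indeed, if $F$ is
invariant and $i\in O$, then
$\partial\rho(F)/\partial x_{O,r}=|O|\,\rho(\partial F/\partial x_{i,r})$,
and likewise for the variables $u$.
\end{rem}

\subsection{Proof of Proposition~\ref{prop:dense}.}
\label{subsec:dense}

We use induction on $|\bv|+|\bw|$, for all pairs $(Q,\Gamma)$ at once.
Vertices with $v_{i}=0$ play no role, so we delete them. The variety
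$\CM$ is the product of the Coulomb branches $\CM_{C}$ of the connected
components $C$ of $Q$. Hence $\CM^{\Gamma}$ is the product of the
$\CM_{C}^{\Gamma_{C}}$, where $C$ runs over representatives of the orbits
of components and $\Gamma_{C}$ is the stabilizer of $C$. This
decomposition respects the open sets $\{\Pi\ne0\}$. We may therefore
assume that $Q$ is connected and that all $v_{i}$ are positive.

Suppose that $\CM^{\Gamma}$ has an irreducible component $Y\ne X$, and
let $\Fp\subset\CA$ be its ideal. Then $\Pi$ vanishes on $Y$. In
particular $\Pi\ne1$, so $Q$ has an edge or $\bw\ne0$. We define an
element $c$ and a subring $\CD$ of $\CA^{\Gamma}\cap\CA_{\le0}$ by
\begin{equation*}
\begin{cases}
c=0,\quad \CD=\BC & \text{if $\bw\ne0$},\\[1mm]
c=|\bv|^{-1}\sum_{i,r}x_{i,r},\quad \CD=\BC[c,U^{\pm1}]
 & \text{if $\bw=0$},
\end{cases}
\end{equation*}
where $U=\prod_{i,r}u_{i,r}$.

\begin{claim}\label{c1}
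On $Y$, we have $P_{i}=(z-c)^{v_{i}}$ for all $i$.
\end{claim}

It is enough to check this at a point $\xi\in Y\setminus X$. There is
nothing to prove if all roots of the $P_{i}$ at $\xi$ are zero. Otherwise
let $t\ne0$ be a root, and let $v_{i}''$ be its multiplicity in $P_{i}$.
The vector $\bv''$ is invariant, so the isomorphism of
Lemma~\ref{lem:fact} is $\Gamma$-equivariant. The point $\xi$ is the
image of a fixed point $(\xi',\xi'')$ of
$\CM(\bv',\bw)\times\CM(\bv'',0)$ lying over $\Omega$.

Assume that $\bv''\ne\bv$ or $\bw\ne0$. Then the induction hypothesis
applies to both factors. So $(\xi',\xi'')$ is a limit of fixed points
over $\Omega$ at which no weight of either factor vanishes. Their images
lie in $\CM^{\Gamma}\cap\{\Pi\ne0\}$, whence $\xi\in X$, a contradiction.
Thus $\bv''=\bv$ and $\bw=0$, and Claim~\ref{c1} follows.

\begin{claim}\label{c2}
We have $\{\CA^{\Gamma},\Fp\}\subset\Fp$ and
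$\{\CA,\Fp^{\Gamma}\}\subset\Fp$.
\end{claim}

A derivation of a finitely generated $\BC$-algebra that preserves an
ideal also preserves every minimal prime over it, and hence its radical
(\cite{S}). For $G\in\CA^{\Gamma}$, the derivation $\{G,\cdot\}$ commutes
with $\Gamma$. So it preserves $J$, and therefore $\Fp$. Now let
$G\in\CA$ and $F\in\Fp^{\Gamma}$. Modulo $J$, the element $\{G,F\}$ is
congruent to its average over $\Gamma$. This average is $\{G',F\}$, where
$G'$ is the average of $G$, and it lies in $\Fp$ by the first part.

\begin{claim}\label{c3}
The ring $\CA/\Fp$ is a finite $\CD$-module.
\end{claim}

Let $\Fq$ be the radical of the ideal $\gr\Fp$ of $\gr\CA$. It contains
$\gamma b-b$ for all $b\in\gr\CA$ and $\gamma\in\Gamma$. Let
$L\subset\Spec S$ be the locus where $x_{i,r}=c$ for all $i,r$. It is the
origin if $\bw\ne0$, and the diagonal line if $\bw=0$. In both cases $W$
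fixes $L$ pointwise, and all weights vanish on $L$. By Claim~\ref{c1},
the ideal $\Fm\subset S^{W}$ of functions vanishing on $L$ lies in
$\gr\Fp$. If $f\in S^{W_{\lambda}}$ vanishes on $L$, then
$f^{n}\in\Fm S^{W_{\lambda}}$ for some $n$, and
$(fy^{\lambda})^{n}=f^{n}y^{n\lambda}\in\Fm\cdot\gr\CA$. Thus
\begin{equation}\label{eq:van}
fy^{\lambda}\in\Fq\quad
\text{whenever $f\in S^{W_{\lambda}}$ vanishes on $L$}.
\end{equation}

Call $\lambda$ \emph{trivial} if $\lambda=0$, or if $\bw=0$ and all
coordinates of $\lambda$ are equal. We show that $y^{\lambda}\in\Fq$ for
every nontrivial $\lambda\in\Lambda^{+}$.

First let $\nu\in\Lambda^{+}$ be nontrivial and $\Gamma$-invariant. By
Lemma~\ref{lem:gen} and averaging, $y^{\nu}$ is the leading term of an
element of $\CA^{\Gamma}$. By Claim~\ref{c2}, the derivation
$\{y^{\nu},\cdot\}$ preserves $\gr\Fp$, and hence $\Fq$. We apply it to
$fy^{\nu}\in\Fq$, where $f=\sum\nu_{i,r}(x_{i,r}-c)$. The result is
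$\kappa\,(y^{\nu})^{2}$, where $\kappa=\sum\nu_{i,r}^{2}$ if $\bw\ne0$,
and $\kappa=\sum\nu_{i,r}^{2}-|\bv|^{-1}(\sum\nu_{i,r})^{2}$ if $\bw=0$.
Since $\nu$ is nontrivial, $\kappa>0$. So $y^{\nu}\in\Fq$.

Next let $\lambda\in\Lambda^{+}$ be such that $y^{\lambda}\notin\Fq$, and
put $\nu=\sum_{\gamma\in\Gamma}\gamma\lambda$. Modulo $\Fq$, we have
\begin{equation*}
(y^{\lambda})^{|\Gamma|}\equiv\prod_{\gamma}y^{\gamma\lambda}
=g\,y^{\nu},\qquad
g=e_{\nu}^{-1}\prod_{\gamma}e_{\gamma\lambda}.
\end{equation*}
Here $g\in S^{W_{\nu}}$ is a product of weights, and $gy^{\nu}\notin\Fq$.
So $g=1$ by \eqref{eq:van}, and then $\nu$ is trivial by the preceding
paragraph. It follows that $e_{\nu}=e_{-\nu}=1$, and that
$e_{\lambda}=1$. Since
$\prod_{\gamma}(e_{\gamma\lambda}/e_{-\gamma\lambda})=e_{\nu}/e_{-\nu}$,
we also get $e_{-\lambda}=1$. This means that
$\lambda_{i,r}=\lambda_{j,s}$ whenever $i$ and $j$ are adjacent, and that
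$\lambda_{i,r}=0$ whenever $w_{i}>0$. As $Q$ is connected and
$\Pi\ne1$, we conclude that $\lambda$ is trivial.

Combining this with \eqref{eq:van}, we see that $\CD$ maps onto
$\gr\CA/\Fq$. Because $\gr\CA$ is finitely generated, $\gr\CA/\gr\Fp$ is
a finite $\CD$-module. Lifting homogeneous generators to $\CA$ gives
Claim~\ref{c3}.

\begin{claim}\label{c4}
The integers $\mu_{i}=w_{i}+\sum_{j}a_{ij}v_{j}-2v_{i}$ are all
nonnegative.
\end{claim}

Fix $i$, let $O$ be its orbit, and let $\bp$ be the $i$-th unit vector.
Put $E_{i}=M_{\bp}^{+}(1)$, and $F_{i}^{(k)}=M_{\bp}^{-}(x_{i,v_{i}}^{k})$
for $k\ge0$. The element $f=\sum_{j\in O}\sum_{r}(x_{j,r}-c)$ lies in
$\Fp^{\Gamma}$ by Claim~\ref{c1}. We have
$\{E_{i},f\}=(1-\varepsilon)E_{i}$, where $\varepsilon=0$ if $\bw\ne0$,
and $\varepsilon=|O|v_{i}/|\bv|$ if $\bw=0$. In the second case $Q$ has
an edge, so there are at least two orbits and $\varepsilon<1$. Hence
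$E_{i}\in\Fp$ by Claim~\ref{c2}, and $\sum_{j\in O}E_{j}\in\Fp^{\Gamma}$.
By admissibility, $\{E_{j},F_{i}^{(k)}\}=0$ for $j\in O\setminus\{i\}$.
A second use of Claim~\ref{c2} now gives
\begin{equation}\label{eq:EF}
\{E_{i},F_{i}^{(k)}\}\in\Fp\qquad\text{for all $k\ge0$}.
\end{equation}

This bracket is the classical form of a shifted Yangian relation (see
\cite[Appendix~B]{BFN2}), and it is easy to compute. Dropping the index
$i$ from the variables, we have, up to sign,
$E_{i}=\sum_{r}\phi_{r}u_{r}$ and $F_{i}^{(k)}=\sum_{r}\psi_{r}u_{r}^{-1}$,
where
\begin{equation*}
\phi_{r}=\frac{\prod_{i\to j}P_{j}(x_{r})^{a_{ij}}}
{\prod_{s\ne r}(x_{r}-x_{s})},\qquad
\psi_{r}=\frac{x_{r}^{k+w_{i}}\prod_{j\to i}P_{j}(x_{r})^{a_{ij}}}
{\prod_{s\ne r}(x_{r}-x_{s})}.
\end{equation*}
With $\partial_{r}=\partial/\partial x_{r}$, we have
$\{\phi_{r}u_{r},\psi_{s}u_{s}^{-1}\}
=(\phi_{r}\partial_{r}\psi_{s}+\psi_{s}\partial_{s}\phi_{r})
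u_{r}u_{s}^{-1}$. This vanishes for $r\ne s$, because
$\partial_{r}\psi_{s}=\psi_{s}/(x_{s}-x_{r})$ and
$\partial_{s}\phi_{r}=\phi_{r}/(x_{r}-x_{s})$. For $r=s$ it is
$\partial_{r}(\phi_{r}\psi_{r})$. Therefore
\begin{equation*}
\{E_{i},F_{i}^{(k)}\}=\pm\Res_{z=\infty}
\frac{z^{k+w_{i}}\prod_{j}P_{j}(z)^{a_{ij}}}{P_{i}(z)^{2}}\,dz.
\end{equation*}
By Claim~\ref{c1}, the rational function here equals
$z^{k}(z-c)^{\mu_{i}}$ on $Y$. If $\mu_{i}<0$, then the residue for
$k=-\mu_{i}-1$ is $\pm1$, contrary to \eqref{eq:EF}. So Claim~\ref{c4}
holds.

\begin{claim}\label{c5}
We have $\CA^{n}=0$ for $n<0$, and $\rho$ is injective on $\CA^{0}$.
\end{claim}

Let $0\le\bp\le\bv$ and $t_{i}=p_{i}/v_{i}\in[0,1]$. From \eqref{eq:d} we
obtain
\begin{align*}
d(\omega_{\bp}^{\pm})
&=\sum_{i}w_{i}p_{i}+\sum_{i,j}a_{ij}p_{i}(v_{j}-p_{j})
  -2\sum_{i}p_{i}(v_{i}-p_{i})\\
&=\sum_{i}w_{i}v_{i}t_{i}^{2}+\sum_{i}\mu_{i}v_{i}t_{i}(1-t_{i})
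  +\frac12\sum_{i,j}a_{ij}v_{i}v_{j}(t_{i}-t_{j})^{2}.
\end{align*}
The second equality is checked by expanding; it is a framed form of an
identity used by Kac (\cite{K}) for the fundamental region. By
Claim~\ref{c4}, $d(\omega_{\bp}^{\pm})\ge0$. If it is zero, then all
$t_{i}$ are equal since $Q$ is connected, and so $\bp$ is invariant. By
\eqref{eq:layer}, $d(\lambda)\ge0$ for all $\lambda\in\Lambda^{+}$, and
$d(\lambda)=0$ only for invariant $\lambda$. The first assertion now
follows from \eqref{eq:gr}.

Let $0\ne F\in\CA^{0}$. Its leading term is a nonzero linear combination,
with constant coefficients, of elements $y^{\lambda}$ with $\lambda$
invariant. Each $\rho(y^{\lambda})=\ol{y}^{\,\ol{\lambda}}$ is nonzero,
and distinct invariant $\lambda$ have distinct $\ol{\lambda}$. Hence
$\rho(F)\ne0$ by Lemma~\ref{lem:rho}\,(2), which establishes
Claim~\ref{c5}.

\medskip

We can now reach a contradiction. The ideal of $X$ is homogeneous, so by
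Claim~\ref{c5} it lies in $\bigoplus_{n>0}\CA^{n}$. Thus $X$ contains
every point of $\CM$ that is fixed by the $\BC^{\times}$-action defined
by the grading. This action commutes with $\Gamma$, and $\BC^{\times}$ is
connected, so it preserves $Y$.

If $\bw\ne0$, then $Y$ is a point by Claim~\ref{c3}. It is fixed by
$\BC^{\times}$, so it lies in $X$.

If $\bw=0$, put $Y_{0}=Y\cap\{c=0\}$. The function $U$ has degree $0$,
and it has finite fibers on $Y_{0}$ by Claim~\ref{c3}. So $\BC^{\times}$
acts trivially on $Y_{0}$, and $Y_{0}\subset X$. The translations
$x_{i,r}\mapsto x_{i,r}+t$, $t\in\BC$, act on $\CM$, commute with
$\Gamma$, and fix $\Pi$. Hence they preserve $X$ and $Y$. Every point of
$Y$ is a translate of a point of $Y_{0}$, so $Y\subset X$.

In both cases the choice of $Y$ is contradicted, and
Proposition~\ref{prop:dense} follows. \qed

\subsection{Proof of Theorem~\ref{thm:main}.}
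\label{subsec:pfmain}

By Proposition~\ref{prop:dense}, $\CM^{\Gamma}$ is irreducible, with
coordinate ring $\rho(\CA)$. By \eqref{eq:open} and
Lemma~\ref{lem:basic}, the ring $\ol{\CA}$ has the same fraction field as
$\rho(\CA)$ and is integrally closed. What is left is to see that
$\ol{\CA}$ is a finite $\rho(\CA)$-module.

Consider the ring
$\mathcal{B}=\bigoplus_{\eta\in\ol{\Lambda}^{+}}\ol{S}\,\ol{y}^{\,\eta}$.
The dominant cone is a finite union of rational polyhedral cones, on each
of which $\eta\mapsto\ol{y}^{\,\eta}$ is multiplicative. By Gordan's
lemma, $\mathcal{B}$ is generated by $\ol{S}$ and finitely many
$\ol{y}^{\,\eta}$. For each $\eta\in\ol{\Lambda}^{+}$, the multiple
$|\Gamma|\eta$ has an invariant lift, which is dominant and tight. Hence
$(\ol{y}^{\,\eta})^{|\Gamma|}\in\rho(\gr\CA)$ by Lemmas~\ref{lem:gen} and
\ref{lem:rho}\,(3). Also $\ol{S}^{\ol{W}}=\rho(S^{W})$ lies in
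$\rho(\gr\CA)$. So $\mathcal{B}$ is a finite module over the Noetherian
ring $\rho(\gr\CA)$. The same is then true of its submodule
$\gr\ol{\CA}$ (see \eqref{eq:gr}). Lifting homogeneous generators and
using induction on the filtration, we find that $\ol{\CA}$ is finite over
$\rho(\CA)$. \qed

\section{Normality of the fixed locus.}
\label{sec:normal}

The setting is that of \S\ref{subsec:fold}. By Theorem~\ref{thm:main},
$\Phi$ is an isomorphism if and only if $\CM^{\Gamma}$ is normal, and
this happens if and only if $\rho:\CA\to\ol{\CA}$ is surjective.

\subsection{A criterion in terms of paths.}

\begin{dfn}
The action of $\Gamma$ on $Q$ is \emph{nested} if every path in $Q$ that
joins two distinct vertices of an orbit $O$ meets an orbit $O'$ with
$|O'|<|O|$.
\end{dfn}

\begin{thm}\label{thm:crit}
For an admissible action of $\Gamma$ on $Q$, the following conditions are
equivalent.

\noindent
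{\rm(i)} $\Phi:\ol{\CM}\to\CM^{\Gamma}$ is an isomorphism for all
invariant $\bv$ and $\bw$.

\noindent
{\rm(ii)} $\Phi$ is an isomorphism for $\bv=\bw=(1,\dots,1)$.

\noindent
{\rm(iii)} The action is nested.
\end{thm}

We prove this in \S\ref{subsec:pfcrit}.

\begin{rem}
(1) Suppose that $Q$ consists of a subgraph fixed pointwise by $\Gamma$
and $k\ge2$ identical legs, with no edges between different legs, and
that $\Gamma$ permutes the legs transitively, matching corresponding
vertices. The legs may be arbitrary graphs. A path from one leg to
another meets a fixed vertex, so the action is nested. This is the
situation of \cite{BHM}.

\noindent
(2) Every admissible action on a tree is nested, multiple edges being
allowed. Indeed, $\Gamma$ preserves the center of the tree and reverses
no edge, so it fixes a vertex, which we take as the root. A path between
distinct $i,i'\in O$ passes through their nearest common ancestor $j$.
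Taking ancestors is an equivariant surjection $O\to\Gamma j$ that
identifies $i$ and $i'$. So $|\Gamma j|<|O|$.

\noindent
(3) The half-turn of the hexagon $A_{5}^{(1)}$ is admissible, and folds
it to the triangle $A_{2}^{(1)}$. It is not nested, since all orbits have
two elements. So for $\bv=\bw=(1,\dots,1)$ the fixed locus is not normal,
and it is not isomorphic to any Coulomb branch.
\end{rem}

\begin{cor}\label{cor:hilb}
Suppose that the action is nested, and that $\CA^{0}=\BC$ and
$\CA^{n}=0$ for $n<0$. Then the Hilbert series of $\CM^{\Gamma}$ is given
by the twisted monopole formula
$\sum_{\eta\in\ol{\Lambda}^{+}}q^{\ol{d}(\eta)}H_{\eta}(q)$. Here
$H_{\eta}$ is the Hilbert series of $\ol{S}^{\ol{W}_{\eta}}$, and
\begin{equation*}
\ol{d}(\eta)=\sum_{O'\to O}\sum_{r,s}
|\ol{a}_{OO'}\eta_{O,r}-\ol{a}_{O'O}\eta_{O',s}|
+\sum_{O,r}\ol{w}_{O}|\eta_{O,r}|-2\ol{h}(\eta).
\end{equation*}
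\end{cor}

\subsection{Proofs of Theorem~\ref{thm:crit} and Corollary~\ref{cor:hilb}.}
\label{subsec:pfcrit}

The word ``nested'' is explained by the next lemma.

\begin{lem}\label{lem:int}
Suppose that the action is nested. Then there are intervals
$K_{i}\subset[0,1)$, $i\in I$, with the following properties.

\noindent
{\rm(1)} As $i$ runs over an orbit $O$, the $K_{i}$ run over the
intervals $[k/|O|,(k+1)/|O|)$, $0\le k<|O|$.

\noindent
{\rm(2)} If $i$ and $j$ are adjacent, then one of $K_{i}$, $K_{j}$
contains the other.
\end{lem}

\begin{proof}
We use induction on $|I|$. The action on an invariant full subgraph is
again nested, so we may assume that $\ol{I}$ is connected under
adjacency. Let $O$ be an orbit of the smallest size $m$. If $m=1$, we
assign $[0,1)$ to its vertex and apply the induction hypothesis to the
remaining vertices.

Let $m>1$. Every connected component of $Q$ meets $O$, because $\ol{I}$
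is connected. It meets $O$ only once, because the action is nested and
$m$ is minimal. So $Q$ has $m$ components $C_{0},\dots,C_{m-1}$, which
$\Gamma$ permutes transitively. The orbits of the stabilizer of $C_{k}$
on $C_{k}$ are the sets $O'\cap C_{k}$, of size $|O'|/m$, and this action
is nested. Take intervals for $C_{k}$ by induction, and apply the map
$t\mapsto(k+t)/m$ to them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Clearly (i) implies (ii).

Assume (iii), and let $\eta\in\ol{\Lambda}^{+}$. For $i\in O$, put
\begin{equation*}
\lambda_{i,r}=\bigl\lfloor\eta_{O,r}/|O|+\theta\bigr\rfloor,
\qquad\theta\in K_{i}.
\end{equation*}
By Lemma~\ref{lem:int}\,(1), this does not depend on the choice of
$\theta$. The identity $\sum_{k=0}^{m-1}\lfloor(n+k)/m\rfloor=n$ shows
that $\ol{\lambda}=\eta$. (The same splitting of an integer into nearly
equal parts occurs in \cite{NW}, through direct images under covers of
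the disc.) For fixed $\theta\in[0,1)$, the function
$t\mapsto\lfloor t+\theta\rfloor$ is weakly increasing and vanishes at
$0$. By Lemma~\ref{lem:int}\,(2), one $\theta$ serves for both ends of
any given edge. Hence $\lambda$ is dominant and tight, and
$\rho(y^{\lambda})=\ol{y}^{\,\eta}$.

If $\eta_{O,p}>\eta_{O,p+1}$, then $\lambda_{i,p}>\lambda_{i,p+1}$ for
some $i\in O$. By \eqref{eq:power}, it follows that
$\rho(S^{W_{\lambda}})=\ol{S}^{\ol{W}_{\eta}}$. Using Lemma~\ref{lem:gen}
for $\CA$ and \eqref{eq:gr} for $\ol{\CA}$, we obtain
\begin{equation}\label{eq:surj}
\rho(\gr\CA)=\gr\ol{\CA}
=\bigoplus_{\eta\in\ol{\Lambda}^{+}}
\ol{S}^{\ol{W}_{\eta}}\,\ol{y}^{\,\eta}.
\end{equation}
So $\rho$ is surjective, and (i) holds.

Assume (ii), and take $\bv=\bw=(1,\dots,1)$; we drop the second indices.
Then $\CA=\bigoplus_{\lambda}Se_{\lambda}u^{\lambda}$, and similarly for
$\ol{\CA}$. Let $\eta\in\ol{\Lambda}$. As $\rho$ is surjective, the
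polynomials $\rho(e_{\lambda})/\ol{e}_{\eta}$, for the lifts $\lambda$ of
$\eta$, generate the unit ideal of $\ol{S}$. They are products of
weights, so one of them is $1$. By Lemma~\ref{lem:rho}\,(1), every $\eta$
has a tight lift.

Fix an orbit $O$, and put $m=|O|$. Let $\mathcal{C}$ be the set of orbits
that can be joined to $O$ by a chain of adjacent orbits, all of size
divisible by $m$. Let $Q'$ be the full subgraph of $Q$ on their union.
Every connected component of $Q'$ meets $O$. Define $\eta$ by
$\eta_{O'}=|O'|/m$ for $O'\in\mathcal{C}$, and $\eta_{O'}=1$ otherwise.
Let $\lambda$ be a tight lift of $\eta$. All $\lambda_{i}$ are
nonnegative, since all $w_{i}$ are positive. By \eqref{eq:sum},
$\lambda$ is constant on each component of $Q'$. Since
$\sum_{i\in O}\lambda_{i}=1$, the restriction of $\lambda$ to $Q'$ is the
indicator function of one component $C$, and $|C\cap O|=1$. By
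transitivity, every component of $Q'$ meets $O$ exactly once.

Suppose that an orbit $O'\notin\mathcal{C}$ with $|O'|\ge m$ is adjacent
to some $O''\in\mathcal{C}$. Then $m$ does not divide $|O'|$, and so
$\eta_{O'}/|O'|<\eta_{O''}/|O''|$. Let $j\in O'$ be the vertex with
$\lambda_{j}=1$. By tightness and \eqref{eq:sum}, $\lambda_{k}\ge1$ for
every neighbor $k\in O''$ of $j$. So all these neighbors lie in $C$. By
transitivity, the neighbors in $O''$ of any vertex of $O'$ lie in a
single component of $Q'$. We thus get an equivariant map $O'\to O$, which
is impossible because $m$ does not divide $|O'|$.

Consequently, a path that starts in $O$ and meets only orbits of size at
least $m$ stays in one component of $Q'$. It cannot reach a second vertex
of $O$, and (iii) holds.
\end{proof}

Corollary~\ref{cor:hilb} follows from \eqref{eq:surj} and \eqref{eq:d},
since $\rho$ preserves the grading.

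\subsection{The fixed-point scheme.}

Theorem~\ref{thm:crit} cannot be strengthened to a statement about
$\Spec\CA/J$. Let $I=\{0,1,2\}$, with $a_{01}=a_{02}=2$ and $a_{12}=0$,
and with directions $0\to1$ and $0\to2$. Let $\Gamma=\BZ/2\BZ$ exchange
$1$ and $2$; this action is nested. Take $\bv=(1,2,2)$ and
$\bw=(w,w,w)$.

\begin{prop}\label{prop:nonred}
For all sufficiently large $w$, the ring $\CA/J$ is not reduced.
\end{prop}

\begin{proof}
Consider the invariant element
\begin{equation*}
G=M_{(1,1,1)}^{+}\bigl((x_{1,1}-x_{2,1})^{2}\bigr)
+M_{(1,2,0)}^{+}(1)+M_{(1,0,2)}^{+}(1).
\end{equation*}
Put $O=\{1,2\}$ and $T=u_{0,1}u_{O,1}u_{O,2}P_{O}(x_{0,1})^{2}$. Direct
substitution shows that $\rho$ sends the three summands to $-2T$, $T$,
and $T$. Hence $G\in\sqrt{J}$ by Proposition~\ref{prop:dense}.

We have $d(\omega_{\bp}^{\pm})=w|\bp|+O(1)$. So for large $w$ the ring
$\CA$ is positively graded with $\CA^{0}=\BC$. Let $\mathfrak{n}$ be its
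ideal of elements of positive degree. The ideal $J$ is contained in
$\mathfrak{n}^{2}$ plus the span of the elements $\gamma F-F$. If
$G\in J$, then averaging over $\Gamma$ gives $G\in\mathfrak{n}^{2}$. Now
$\CA$ is also graded by $\BZ^{I}$, with $M_{\bp}^{\pm}(f)$ in degree
$\pm\bp$. So we would have $M_{(1,2,0)}^{+}(1)\in\mathfrak{n}^{2}$.

By Lemma~\ref{lem:gen}, this element would be a linear combination of
products of at least two homogeneous monopole operators of positive
degree, each product having the same degree and $\BZ^{I}$-degree as
$M_{(1,2,0)}^{+}(1)$. A product involving some $M_{\bp}^{-}$ with
$\bp\ne0$ has $\sum|\bp|\ge5$, so its degree is too large when $w$ is
large. For the other products, we may compare usual degrees in the
variables $x$. The $x$-degree of $M_{\bp}^{+}(1)$ is $8$, $5$, $4$, $-1$,
and $0$ for $\bp=(1,0,0)$, $(1,1,0)$, $(1,2,0)$, $(0,1,0)$, and
$(0,2,0)$, respectively. Up to a scalar, the only possible product is
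therefore $M_{(1,1,0)}^{+}(1)\,M_{(0,1,0)}^{+}(1)$. It contains the
monomial $u_{0,1}u_{1,1}^{2}$, whereas $M_{(1,2,0)}^{+}(1)$ does not.
Hence $G\notin J$.
\end{proof}

{\small
\begin{thebibliography}{CFHM}

\bibitem[BFM]{BFM}
R.~Bezrukavnikov, M.~Finkelberg, and I.~Mirkovi\'c,
Equivariant homology and $K$-theory of affine Grassmannians and Toda
lattices, {\it Compos. Math.} {\bf 141} (2005), 746--768.

\bibitem[BHM]{BHM}
A.~Bourget, A.~Hanany, and D.~Miketa,
Quiver origami: discrete gauging and folding,
{\it J. High Energy Phys.} (2021), no.~1, 086.

\bibitem[BFN1]{BFN1}
A.~Braverman, M.~Finkelberg, and H.~Nakajima,
Towards a mathematical definition of Coulomb branches of $3$-dimensional
$\mathcal{N}=4$ gauge theories, II,
{\it Adv. Theor. Math. Phys.} {\bf 22} (2018), 1071--1147.

\bibitem[BFN2]{BFN2}
A.~Braverman, M.~Finkelberg, and H.~Nakajima,
Coulomb branches of $3d$ $\mathcal{N}=4$ quiver gauge theories and slices
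in the affine Grassmannian (with appendices by the authors, J.~Kamnitzer,
R.~Kodera, B.~Webster, and A.~Weekes),
{\it Adv. Theor. Math. Phys.} {\bf 23} (2019), 75--166.

\bibitem[BDG]{BDG}
M.~Bullimore, T.~Dimofte, and D.~Gaiotto,
The Coulomb branch of $3d$ $\mathcal{N}=4$ theories,
{\it Comm. Math. Phys.} {\bf 354} (2017), 671--751.

\bibitem[CFHM]{CFHM}
S.~Cremonesi, G.~Ferlito, A.~Hanany, and N.~Mekareeya,
Coulomb branch and the moduli space of instantons,
{\it J. High Energy Phys.} (2014), no.~12, 103.

\bibitem[K]{K}
V.~G.~Kac,
Infinite root systems, representations of graphs and invariant theory,
{\it Invent. Math.} {\bf 56} (1980), 57--92.

\bibitem[NW]{NW}
H.~Nakajima and A.~Weekes,
Coulomb branches of quiver gauge theories with symmetrizers,
{\it J. Eur. Math. Soc.} {\bf 25} (2023), 203--230.

\bibitem[S]{S}
A.~Seidenberg,
Differential ideals in rings of finitely generated type,
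{\it Amer. J. Math.} {\bf 89} (1967), 22--42.

\bibitem[T]{T}
C.~Teleman,
The r\^ole of Coulomb branches in 2D gauge theory,
{\it J. Eur. Math. Soc.} {\bf 23} (2021), 3497--3520.

\bibitem[W]{W}
A.~Weekes,
Generators for Coulomb branches of quiver gauge theories,
preprint, arXiv:1903.07734.

\end{thebibliography}
}

\end{document}
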